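# The conditional Fenchel–Moreau theorem from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conditional Fenchel–Moreau theorem of Cheridito, Kupper and Vogelpoth in about one page, starting from the definitions. For a convex lower semicontinuous function $g$, a minimizer $P_n$ of $e^{g}+n\|\cdot-X\|^2$ satisfies
$$e^{g(P_n)}+2n\|X-P_n\|^2\le e^{g^{**}(X)},$$
and the theorem follows as $n\to\infty$. No compactness, separation, measurable selection or transfer theorem is used. We also give short proofs of the basis theorem and of the strong, weak and proper separation theorems of the same paper.

## 1. Introduction

The paper [CKV] develops convex analysis in $(L^0)^d$ and does not designate a single main theorem. We take it to be the conditional Fenchel–Moreau theorem, which is proved in Section 2. Sections 3 and 4 prove the paper's basis theorem and its three separation theorems. All are proved under their original hypotheses.

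### Setting and statement

Let $(\Omega,\mathcal F,\mu)$ be a $\sigma$-finite measure space with $\mu(\Omega)>0$, and let $\mathcal F_+$ be the collection of sets of positive measure. Let $L$ and $L^0$ be the spaces of measurable functions with values in $[-\infty,\infty]$ and $\mathbb R$ respectively, modulo null sets. Put $E=(L^0)^d$, with the pointwise inner product and norm.

All relations and limits hold almost everywhere, and "on $A$" means almost everywhere on $A$. We use the conventions $0\cdot(\pm\infty)=0$, $\infty-\infty=\infty$ and $e^{\infty}=\infty$.

Beyond elementary measure theory, calculus and linear algebra, we use one standard fact [N].

> **(EI)** Every non-empty family in $L$ has an essential infimum, which is the pointwise infimum of a countable subfamily. The same holds for suprema.

In particular, a bound that holds on a set $A$ for every member of a family also holds on $A$ for its essential infimum and supremum.

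A set $K\subseteq E$ is *convex* if $\lambda X+(1-\lambda)Y\in K$ for all $X,Y\in K$ and all $\lambda\in L^0$ with $0\le\lambda\le1$. A function $f:K\to L$ is *convex* if, for all such $X,Y,\lambda$,
$$f(\lambda X+(1-\lambda)Y)\le\lambda f(X)+(1-\lambda)f(Y).$$
It is *lsc* if $X_k\to X$ implies $f(X)\le\liminf_k f(X_k)$. In [CKV] these properties are called $L^0$-convex and sequentially lsc.

For $f:E\to L$, let $\underline{\rm conv}f$ be the largest convex lsc function below $f$, and let
$$f^*(Y)=\operatorname*{ess\,sup}_{X\in E}\{\langle X,Y\rangle-f(X)\}.$$

**Theorem A** ([CKV, Theorem 7.7]). *Let $f:E\to L$ satisfy $\underline{\rm conv}f(X)>-\infty$ for all $X\in E$. Then $f^{**}=\underline{\rm conv}f$. In particular, $f^{**}=f$ if $f>-\infty$ is convex and lsc.*

The function $f$ may be identically $+\infty$ on part or all of $\Omega$.

### Earlier proofs

The proof in [CKV] rests on thirteen earlier results of that paper. It passes from a conditional Bolzano–Weierstrass theorem to the existence of minimizers, and then to strong separation. It next separates a point from the epigraph of $f$ and splits $\Omega$ according to whether the hyperplane is vertical. A second separation is used to tilt the vertical part.

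Versions for more general modules are due to Filipović, Kupper and Vogelpoth [FKV] and to Guo and coauthors [GZZ, G+]. They rest on Hahn–Banach separation theorems for modules.

One can also transfer classical theorems to this setting, using Boolean-valued models (Avilés and Zapata [AZ]) or the correspondence with random closed sets (Jamneshan, Kupper and Zapata [JKZ]). This requires the transfer machinery in addition to the classical theorem. The standard Hilbert space proof of the classical theorem projects onto the epigraph, and it too must treat vertical hyperplanes separately [BC, Chapter 13].

### What is new

The statements below are those of [CKV]. The contribution is the proofs.

The main idea is to apply Moreau's proximal minimization [M] to $e^g$ rather than to $g$. To minimize $g$ plus a quadratic, one first needs a lower bound for $g$. In the $L^0$ theory of proximal maps, that bound is itself deduced from the Fenchel–Moreau theorem [GZWW, Section 3]. The exponential removes this step and two others:

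- Since $e^g\ge0$, no preliminary affine minorant is needed.
- Since $(e^t)'>0$, the first-order condition always gives a subgradient of $g$. Vertical hyperplanes never occur.
- Since $e^t\ge1+t$, a single estimate controls both $g(P_n)$ and $\|X-P_n\|$. No cases according to the position of $X$ relative to the domain of $g$ are needed.

I do not know of this argument in the literature, even in the classical case.

The only lemma needed is the classical parallelogram argument for minimizing sequences. For its use with nearest points in modules, see [K+, Theorem 6.1.1].

In Section 4, weak and proper separation are both obtained from a single nearest point. The proof needs no preliminary theory of interiors and no separate treatment of each local dimension.

## 2. Proof of Theorem A

**Lemma 1.** *Let $K\subseteq E$ be non-empty and convex, and let $h:K\to L$ be convex with $h\ge0$. Fix $X\in E$ and $n\in\mathbb N$, and put*
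$$\varphi(U)=h(U)+n\|U-X\|^2,\qquad m=\operatorname*{ess\,inf}_{U\in K}\varphi(U).$$
*There is a sequence $(U_k)$ in $K$ such that $\varphi(U_k)\downarrow m$ and $(U_k)$ converges on $\{m<\infty\}$.*

*Proof.* By (EI), choose $V_k\in K$ with $\inf_k\varphi(V_k)=m$. Put $U_1=V_1$. Let $U_{k+1}$ equal $V_{k+1}$ where $\varphi(V_{k+1})<\varphi(U_k)$, and $U_k$ elsewhere. Convexity with indicator weights gives $U_{k+1}\in K$ and $\varphi(U_{k+1})\le\min\{\varphi(U_k),\varphi(V_{k+1})\}$. Hence $\varphi(U_k)\downarrow m$.

Since $m\le\varphi\big((U_k+U_l)/2\big)$, convexity of $h$ and the parallelogram law give
$$m+\tfrac n4\|U_k-U_l\|^2\le\tfrac12\varphi(U_k)+\tfrac12\varphi(U_l).$$
So $(U_k)$ is pointwise Cauchy on $\{m<\infty\}$. ∎

*Proof of Theorem A.* Put $g=\underline{\rm conv}f$. Each function $X\mapsto\langle X,Y\rangle-f^*(Y)$ is convex, lsc and below $f$. These properties pass to essential suprema, so $f^{**}\le g$. Also, $g\le f$ implies $g^{**}\le f^{**}$. It therefore suffices to prove $g\le g^{**}$.

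Fix $X\in E$ and put $A=\{g^{**}(X)<\infty\}$. Off $A$ there is nothing to prove. We note that
$$U_k\to U\text{ on }A\quad\Longrightarrow\quad g(U)\le\liminf_k g(U_k)\text{ on }A.\tag{1}$$
Indeed, $W_k=1_AU_k+1_{A^c}U$ tends to $U$, and $g(W_k)\le g(U_k)$ on $A$ by convexity.

**Step 1: minimize.** Fix $n\in\mathbb N$ and apply Lemma 1 with $K=E$ and the convex function $h=e^g$, so that
$$\varphi(U)=e^{g(U)}+n\|U-X\|^2.$$
On $\{m=\infty\}$ we have $g(U)=\infty$ for every $U$, and hence $g^{**}(X)\ge-g^*(0)=\infty$. Thus $m<\infty$ on $A$.

Let $P=P_n$ be the limit of $(U_k)$ on $A$, and $0$ elsewhere. By (1), $\varphi(P)=m$ on $A$. Since $g>-\infty$, it follows that $g(P)$ is finite on $A$.

**Step 2: differentiate.** Let $U\in E$. On $A\cap\{g(U)<\infty\}$, for rational $t\in(0,1)$, minimality and convexity give
$$\varphi(P)\le\varphi\big(P+t(U-P)\big)\le e^{g(P)+t(g(U)-g(P))}+n\|P-X+t(U-P)\|^2.$$
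The right side equals $\varphi(P)$ at $t=0$. Its derivative there is therefore non-negative:
$$e^{g(P)}\big(g(U)-g(P)\big)+2n\langle P-X,U-P\rangle\ge0.$$
Put $Y=2ne^{-g(P)}(X-P)$ on $A$, and $Y=0$ elsewhere. The last inequality becomes
$$\langle U,Y\rangle-g(U)\le\langle P,Y\rangle-g(P).$$
This holds on all of $A$, since it is trivial where $g(U)=\infty$. Taking the essential supremum over $U$ gives $g^*(Y)\le\langle P,Y\rangle-g(P)$ on $A$. Therefore
$$g^{**}(X)\ge\langle X,Y\rangle-g^*(Y)\ge g(P)+2ne^{-g(P)}\|X-P\|^2\quad\text{on }A.$$

**Step 3: exponentiate.** Using $e^{a+b}\ge e^a(1+b)$, we obtain
$$e^{g(P_n)}+2n\|X-P_n\|^2\le e^{g^{**}(X)}<\infty\quad\text{on }A.$$
Both terms on the left are non-negative. Hence, on $A$, we have $P_n\to X$ and $g(P_n)\le g^{**}(X)$ for all $n$. By (1), $g(X)\le g^{**}(X)$ on $A$. ∎

**Remark.** Finite dimension was not used. The proof applies verbatim to strongly measurable functions with values in a real Hilbert space. When $\Omega$ is one point, it proves the classical Fenchel–Moreau theorem in Hilbert space.

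## 3. The basis theorem

A set $K\subseteq E$ is *$\sigma$-stable* if $U_\nu:=\sum_k1_{\{\nu=k\}}U_k$ lies in $K$ for every sequence $(U_k)$ in $K$ and every measurable $\nu:\Omega\to\mathbb N$. Let $\operatorname{lin}K$ be the set of finite $L^0$-linear combinations of elements of $K$. Vectors $X_1,\dots,X_i$ are a *basis of $\operatorname{lin}K$ on $A$* if $1_AX_1,\dots,1_AX_i$ form a basis of the $1_AL^0$-module $1_A\operatorname{lin}K$.

**Theorem B** ([CKV, Theorem 2.8]). *Let $K\subseteq E$ be $\sigma$-stable and contain a non-zero element. There are $k\in\{1,\dots,d\}$, a measurable partition $A_0,\dots,A_k$ of $\Omega$ with $\mu(A_k)>0$, and $X_1,\dots,X_k\in K$ such that:*

- *$1_{A_0}K=\{0\}$;*
- *$X_1,\dots,X_i$ is a basis of $\operatorname{lin}K$ on $A_i$ whenever $i\ge1$ and $\mu(A_i)>0$.*

*The number $k$ and the partition are unique.*

For finitely generated modules, this decomposition by rank appears in Guo and Shi [GS]. We choose the $X_i$ greedily, as [CKV] does. Running Gram–Schmidt during the choice makes an exchange lemma unnecessary.

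**Lemma 2.** *Let $K\subseteq E$ be non-empty and $\sigma$-stable. There are $X_1,\dots,X_d\in K$ and a measurable $\rho:\Omega\to\{0,\dots,d\}$ such that $X_1,\dots,X_\rho$ are pointwise linearly independent, and the pointwise orthogonal projection $\Pi$ onto their span fixes every element of $\operatorname{lin}K$. Moreover, there are $Y_i\in E$, with $Y_i=0$ on $\{\rho<i\}$, such that*
$$\Pi U=\sum_{i=1}^d\langle U,Y_i\rangle X_i\qquad(U\in E).\tag{2}$$

*Proof.* Put $\Pi_0=0$. Given $\Pi_{i-1}$, use (EI) to choose $U_k\in K$ with
$$\sup_k\|U_k-\Pi_{i-1}U_k\|=\operatorname*{ess\,sup}_{U\in K}\|U-\Pi_{i-1}U\|.$$
Pointwise, let $\nu$ be the first $k$ with $U_k\ne\Pi_{i-1}U_k$, or $1$ if there is none. Put
$$X_i=U_\nu\in K,\qquad R_i=X_i-\Pi_{i-1}X_i,\qquad \Pi_i=\Pi_{i-1}+\frac{R_iR_i^{\mathsf T}}{\|R_i\|^2},$$
where $0/0=0$. Then $\Pi_i$ is the orthogonal projection onto the span of $X_1,\dots,X_i$.

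On $\{R_i=0\}$ the essential supremum above vanishes. There, $\Pi_{i-1}$ fixes every $U\in K$, so all later $R_j$ vanish and $\Pi_d=\Pi_{i-1}$. Where none of $R_1,\dots,R_d$ vanishes, $\Pi_d=I$. Thus $\Pi=\Pi_d$ and $\rho=\#\{i:R_i\ne0\}$ have the stated properties.

By induction, $R_j=\sum_{i\le j}a_{ji}X_i$ with $a_{ji}\in L^0$. So (2) holds with $Y_i=\sum_{j\ge i}a_{ji}R_j/\|R_j\|^2$. ∎

*Proof of Theorem B.* Put $A_i=\{\rho=i\}$, and let $k$ be the largest $i$ with $\mu(A_i)>0$. On $A_0$ we have $\Pi=0$, so $1_{A_0}K=\{0\}$. Since $K\neq\{0\}$, this also gives $k\ge1$. On $A_i$ the vectors $X_1,\dots,X_i$ are independent, and they generate $\operatorname{lin}K$ there by (2).

Let $(A'_j)$ be another such partition, and suppose that $B=A_i\cap A'_j$ has positive measure. Then $1_B\operatorname{lin}K$ has bases of sizes $i$ and $j$, where size $0$ is allowed. The transition matrices satisfy $ST=I_i$ and $TS=I_j$ on $B$. Taking traces gives $i=j$. Hence the partition, and with it $k$, is unique. ∎

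## 4. The separation theorems

For $A\in\mathcal F_+$, let $\operatorname{cl}_AK$ be the smallest subset of $1_AE$ that contains $1_AK$ and is closed under limits of sequences. Interiors are needed only at the origin, where the definitions of [CKV] read as follows.

- $0\in\operatorname{int}_AK$ if there is $\varepsilon>0$ in $L^0$ such that every $U\in1_AE$ with $\|U\|\le\varepsilon$ lies in $1_AK$.
- $0\in\operatorname{ri}_AK$ if the same holds with $1_A\operatorname{lin}K$ in place of $1_AE$.

For the second notion, [CKV] requires $0\in1_AK$ and uses the $L^0$-affine hull of $1_AK$. This is equivalent, because that hull equals $1_A\operatorname{lin}K$ when $0\in1_AK$.

**Theorem C** ([CKV, Theorems 6.1, 6.4 and 6.7]). *Let $C,D\subseteq E$ be non-empty and convex. Put $K=C-D$ and, for $Z\in E$,*
$$\alpha(Z)=\operatorname*{ess\,inf}_{X\in C}\langle X,Z\rangle-\operatorname*{ess\,sup}_{Y\in D}\langle Y,Z\rangle,\qquad
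\beta(Z)=\operatorname*{ess\,sup}_{X\in C}\langle X,Z\rangle-\operatorname*{ess\,inf}_{Y\in D}\langle Y,Z\rangle.$$

*(a) Strong separation. Some $Z$ satisfies $\alpha(Z)>0$ if and only if $0\notin\operatorname{cl}_AK$ for all $A\in\mathcal F_+$.*

*Suppose in addition that $C$ and $D$ are $\sigma$-stable.*

*(b) Weak separation. Some $Z$ satisfies $\alpha(Z)\ge0$ and $\|Z\|>0$ if and only if $0\notin\operatorname{int}_AK$ for all $A\in\mathcal F_+$.*

*(c) Proper separation. Some $Z$ satisfies $\alpha(Z)\ge0$ and $\beta(Z)>0$ if and only if $0\notin\operatorname{ri}_AK$ for all $A\in\mathcal F_+$.*

*Proof.* The set $K$ is convex, and in (b) and (c) it is $\sigma$-stable. The quantities $\alpha(Z)$ and $\beta(Z)$ are the essential infimum and supremum of $\langle\cdot,Z\rangle$ over $K$.

For any non-empty convex $G\subseteq E$, Lemma 1 with $h=0$, $X=0$ and $n=1$ gives $U_k\in G$ and $Z\in E$ such that
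$$U_k\to Z,\qquad\langle V,Z\rangle\ge\|Z\|^2\quad\text{for all }V\in G.\tag{3}$$
To get the inequality, let $k\to\infty$ in $\|U_k+t(V-U_k)\|^2\ge m=\|Z\|^2$, for $t\in[0,1]$, and differentiate at $t=0$.

**Proof of (a).** Suppose $\alpha(Z)>0$ and $A\in\mathcal F_+$. The set
$$\{U\in1_AE:\langle U,Z\rangle\ge\alpha(Z)\text{ on }A\}$$
is closed under limits and contains $1_AK$, but does not contain $0$. So $0\notin\operatorname{cl}_AK$.

Conversely, apply (3) with $G=K$ and put $A=\{Z=0\}$. Since $1_AU_k\to0$, the hypothesis forces $\mu(A)=0$. Hence $\alpha(Z)\ge\|Z\|^2>0$.

**Necessity in (b) and (c).** Suppose $\alpha(Z)\ge0$. If $0\in\operatorname{ri}_AK$ with radius $\varepsilon$, then $-\varepsilon1_AX/(1+\|X\|)\in1_AK$ for every $X\in K$. Hence $\langle X,Z\rangle\le0$ on $A$, and so $\beta(Z)\le0$ on $A$. If $0\in\operatorname{int}_AK$, the same argument with $Z$ in place of $X$ gives $Z=0$ on $A$.

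**Sufficiency in (b) and (c).** Take $X_i$, $Y_i$ and $\Pi$ from Lemma 2, and put
$$S=X_1+\dots+X_d,\qquad G=\{S+\lambda X:\ X\in K,\ \lambda\in L^0,\ \lambda>0\}.$$
The explicit vector $S$ plays the role of the interior point in [CKV, Lemma 6.3]. The set $G$ is convex and $\sigma$-stable because $K$ is.

Apply (3) to $G$. Letting $\lambda\to\infty$ and $\lambda\to0$ in $\langle S+\lambda X,Z\rangle\ge\|Z\|^2$ gives
$$\alpha(Z)\ge0,\qquad\beta(Z)\ge\langle S,Z\rangle/d\ge\|Z\|^2/d.\tag{4}$$

Put $A=\{Z=0\}$.

*Claim: if $\mu(A)>0$, then $0\in\operatorname{ri}_AK$.*

Let $r=1/(2+2\sum_i\|Y_i\|)$. We have $U_k\to0$ on $A$. Let $\nu$ be the first index with $\|U_k\|\le r$ on $A$, and let $\nu=1$ elsewhere. Then $V=U_\nu$ lies in $G$, say $V=S+\lambda X$, and $\|V\|\le r$ on $A$.

Let $U\in1_A\operatorname{lin}K$ with $\|U\|\le r$. Since $U-V\in\operatorname{lin}K$, formula (2) gives
$$U=V+\Pi(U-V)=\lambda X+\sum_{i=1}^dc_iX_i,\qquad c_i=1+\langle U-V,Y_i\rangle.$$
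By the choice of $r$, we have $0<c_i<2$ on $A$. Put $s=\lambda+1_A\sum_ic_i$. On $A$, the vector $U/s$ is a convex combination of $X,X_1,\dots,X_d$. Thus $U/s\in1_AK$.

The case $U=0$ shows that $0\in1_AK$. Since $0<s\le\lambda+2d$, convexity then gives $U/(\lambda+2d)\in1_AK$ for every $U$ as above. This proves the claim, with radius $\varepsilon=r/(\lambda+2d)$.

Under the hypothesis of (c), the claim forces $\mu(A)=0$, and (4) completes the proof.

For (b), let $W$ be, pointwise, the first non-zero column of $I-\Pi$, with $W=0$ where $\Pi=I$. Then $W$ is orthogonal to $K$, so $Z'=Z+1_AW$ satisfies $\alpha(Z')\ge0$. Its zero set is $B=A\cap\{\Pi=I\}$, and (2) gives $1_BE\subseteq1_A\operatorname{lin}K$. If $\mu(B)>0$, the claim would therefore give $0\in\operatorname{int}_BK$, contrary to the hypothesis. Hence $\|Z'\|>0$. ∎
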